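\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\dW}{\mathsf{W}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{On the Stability of Planar Memories\\with Permanently Faulty Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cellular automata in which a positive fraction of the cells is broken forever, while the others suffer transient faults. McCann proved that no deterministic monotone binary automaton on $\Z^2$ can remember a bit under these conditions. We show that a noisy one can: nearest-neighbour majority, with a diagonal tie-breaking rule and occasional random resets, remembers a bit against an omniscient adversary, in discrete and in continuous time. We also obtain a non-reversible perturbation of the planar Ising dynamics which keeps two phases in a Gaussian random field. Both results come from a theorem on Lipschitz percolation with columnar disorder, whose moment condition has the optimal exponent.
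\end{abstract}

\section{Introduction}

A cellular automaton is an array of identical cells, indexed by $\Z^d$, each of which repeatedly rewrites its state according to those of a few neighbours. It is a \emph{memory} if a bit stored in the initial configuration can be read at any later time, although every update may go wrong with a small probability. Toom proved that very simple memories exist in the plane: two states and a monotone rule are enough~\cite{Too80}. His theorem was used to build reliable computers~\cite{GR88} and was extended to continuous time~\cite{Gra99}. It also supplies the standard examples of phase coexistence that survives arbitrary small perturbations~\cite{BG85,LR25}. Memories exist on the line too, but there they rely on the hierarchical constructions of G\'acs~\cite{Gac86,Gac01}.

These results all concern \emph{transient} faults, which are drawn afresh at each update. A real array also contains cells that never work. McCann~\cite{McC07} therefore added \emph{manufacturing} faults to the model: each cell is, with a small probability, handed over to an adversary for all time. He showed that some monotone binary rule on $\Z^3$ withstands both kinds of faults, and that no such rule on $\Z^2$ does. McCann and Pippenger then obtained positive results on hyperbolic tessellations~\cite{MP12}. The Euclidean plane was left without a memory, although it is the case of physical interest, since an array must evacuate the heat produced by error correction~\cite{Gac01}.

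The same question arises in statistical mechanics. At equilibrium, an arbitrarily weak random field destroys the phase transition of the planar Ising model, as predicted by Imry and Ma~\cite{IM75} and proved by Aizenman and Wehr~\cite{AW90}. Toom's theorem shows that irreversible dynamics escape this conclusion when the disorder is uniformly small. It does not apply to Gaussian fields or to frozen spins, since these create regions of every size that favour the wrong phase at all times.

In this paper we prove that a simple planar memory can tolerate permanent faults. Each cell takes the majority of its four neighbours and breaks ties by a fixed diagonal rule. At each update, it is instead reset to $0$ or to $1$, with probability $\delta$ each. If transient faults have rate $\epsilon$ and broken cells have density at most $\delta^K$, where $K$ is an absolute constant, then the error probability is $O(\epsilon+\delta)$ at every cell and every time (Theorem~\ref{thm:memory}). This holds even if the adversary knows all the resets in advance. It also holds, with a power of $\epsilon+\delta$ as the bound, when the cells have no common clock. The automaton is binary and monotone, and it avoids McCann's theorem only because it is not deterministic. The noise is essential: after setting up the model in Section~\ref{sec:framework}, we check that the same rule forgets its bit when $\delta=0$.

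The rule belongs to a known family, which corrects errors by squeezing them in one direction. An example goes back to Toom~\cite{Too80,FT03}, and others were recently studied under transient noise by Lake and Ro~\cite{LR25}. For such a rule, a thin wave of correct cells sweeping across the plane sustains itself as long as it meets no fault. The wave cannot avoid the broken cells. It can, however, pass each of them at a moment when the neighbours of that cell happen to be reset. We thus need a Lipschitz surface in space-time which crosses every defective column through one of its rare openings.

Section~\ref{sec:perco} builds this surface. Lipschitz percolation was introduced for independent, identically distributed sites in~\cite{DDGHS10}, and a multi-scale version for certain dependent environments is given in~\cite{GS19}. Here each column $x\in\Z^d$ has its own random probability $r_x$ of being open. We prove that a surface exists when $r_x$ is close to $1$ in the sense of a negative moment of any order greater than $d$ (Theorem~\ref{thm:perco}), and that a finite negative moment of order $d$ is necessary (Proposition~\ref{prop:sharp}). Columnar disorder has been studied for the contact process~\cite{BDS91,Kle94} and for percolation of paths~\cite{KSV22,HSST23}, and the case $d=1$ of our theorem is close to the last two works. From Kesten, Sidoravicius and Vares~\cite{KSV22} we borrow the idea of giving clusters of bad columns a mass that decreases with the scale. Our treatment of transient faults is the sparsity argument of G\'acs~\cite{Gac86}, see also~\cite{DRS12}. The new point is to combine the two for a surface, which has to cross all the columns at once.

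In Section~\ref{sec:stability} we deduce a stability theorem in a random environment, for all rules of this family and in every dimension (Theorem~\ref{thm:stability}). Section~\ref{sec:memory} applies it to permanent faults, and then to random fields. There we show that an arbitrarily small irreversible term in the heat-bath dynamics of the planar Ising model restores phase coexistence at low temperature, in a Gaussian field (Theorem~\ref{thm:field}). We also indicate how G\'acs's automata give a different route when many states and a common clock are allowed. Our method does not cover Toom's north-east-centre rule, and we do not know whether noise protects that rule from broken cells.

\section{Faulty Framework and Instability without Noise}\label{sec:framework}

\subsection{Faulty Framework}

Throughout, $|x|$ is the supremum norm, and distances and Lipschitz constants on $\Z^d$ refer to it.

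\begin{definition}[Rules and Schedules]
A \emph{rule} is a map $\phi:\{0,1\}^{\Z^d}\to\{0,1\}$ that depends on finitely many coordinates. Applying it to the cell $x$ in the configuration $\xi$ gives the value $\phi(\xi(x+\cdot))$.

In the \emph{synchronous} schedule, all cells are updated at times $1,2,\dots$ In the \emph{asynchronous} schedule, the cells are updated at the times of independent Poisson processes of rate one. An update at time $t$ reads the configuration $\xi_{t-}$ just before it, which means $\xi_{t-1}$ in the synchronous case.
\end{definition}

\begin{definition}[Noisy Automaton with Combined Faults]\label{def:model}
Let $\delta\le 1/2$. In the \emph{$\delta$-noisy automaton} of $\phi$, each update independently \emph{resets} the cell to $0$ with probability $\delta$, resets it to $1$ with probability $\delta$, and applies $\phi$ otherwise.

Independently of this, each update suffers a \emph{transient fault} with probability $\epsilon$, and each cell is \emph{broken} with probability $\alpha$. An adversary chooses the value written at each transient fault, and the state of each broken cell at all times. The adversary knows all the random data, past and future.
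\end{definition}

For $\delta=0$ and the synchronous schedule, this is the combined fault model of~\cite{McC07,MP12}.

\begin{definition}[Separated States]
Two non-empty finite sets $U,V\subset\Z^d$ form a \emph{separated pair} for the synchronous schedule if their convex hulls are disjoint. They form one for the asynchronous schedule if some linear form is negative on $U$ and positive on $V$.

The state $b$ is \emph{separated} for $\phi$ if there is a separated pair $(U,V)$ such that $\phi(\xi)=b$ whenever $\xi\equiv b$ on $U$ or $\xi\equiv b$ on $V$.
\end{definition}

For instance, both states are separated, in the synchronous schedule, for Toom's rule
\[
\max\big(\min(\xi(0),\xi(e_1)),\ \min(\xi(e_2),\xi(e_1+e_2))\big).
\]
The pairs are the rows of the unit square for the state $1$, and its columns for the state $0$.

\subsection{An Unstable Deterministic Example}

\begin{definition}[Diagonal Majority]
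Let $\dN=e_2$, $\dE=e_1$, $\dS=-e_2$ and $\dW=-e_1$ in $\Z^2$. The \emph{diagonal majority} is the rule
\[
\phi(\xi)=\begin{cases}
1&\text{if }\xi(\dN)=\xi(\dW)=1\text{ or }\xi(\dS)=\xi(\dE)=1,\\
0&\text{if }\xi(\dN)=\xi(\dE)=0\text{ or }\xi(\dS)=\xi(\dW)=0,\\
\xi(0)&\text{otherwise.}
\end{cases}
\]
\end{definition}

The first two cases exclude each other, and $\phi$ is monotone. It returns the majority of the four neighbours whenever there is one. The linear forms $x_1-x_2$ and $-x_1-x_2$ show that both states are separated, for both schedules.

\begin{proposition}[Instability without Resets]\label{prop:unstable}
Let $\delta=0$ and $\epsilon,\alpha>0$. Start the diagonal majority from $\xi_0\equiv0$, with an adversary who always writes $1$. Then $\PP(\xi_t(x)=1)\to1$ as $t\to\infty$, for every cell $x$ and both schedules.
\end{proposition}

\begin{proof}
Almost surely, $x$ lies on a finite horizontal segment whose two ends are broken. Transient faults eventually put the whole segment in state $1$ at the same time. A cell in state $1$ whose two horizontal neighbours are in state $1$ is left unchanged by $\phi$. Hence the segment stays in state $1$ forever.
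\end{proof}

\begin{remark}[Dimension One]
On $\Z$, no noisy automaton is a memory when $\alpha,\delta>0$. Every cell lies between two blocks of broken cells longer than the range of the rule. If the adversary always writes $0$, the piece between these blocks is a finite Markov chain, and the resets make it forget its initial state.
\end{remark}

\section{Lipschitz Percolation with Columnar Disorder}\label{sec:perco}

No automaton appears in this section. We will group the bad columns into clusters, estimate the probability that a surface can cross a cluster at a given height, and then build the surface from the largest scale down to the smallest.

\subsection{Open Surfaces in Sparse Environments}

\begin{definition}[Sparse Environment]
An \emph{environment} is a random family $r=(r_x)_{x\in\Z^d}$ with values in $(0,1]$. It is \emph{$(K,\epsilon)$-sparse} if, for every finite $S\subset\Z^d$,
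\[
\EE\Big[\prod_{x\in S}r_x^{-K}\,\one_{\{r_x<1-\epsilon\}}\Big]\le\epsilon^{|S|}.
\]
The column $x$ is \emph{bad} if $r_x<1-\epsilon$, and \emph{good} otherwise.
\end{definition}

For an i.i.d.\ environment, it is enough to check this with $S=\{0\}$.

\begin{definition}[Open Surface]
Given $r$, each \emph{site} $(x,j)\in\Z^d\times\Z$ is independently \emph{open} with probability $r_x$, and \emph{closed} otherwise. We write $\PP^r$ for this conditional law and $\PP$ for the joint law. An \emph{open surface} is a function $f:\Z^d\to\R$ such that $|f(x)-j|\ge1$ for every closed site $(x,j)$.
\end{definition}

\begin{proposition}[A Necessary Condition]\label{prop:sharp}
If the $r_x$ are i.i.d.\ and $\EE[r_0^{-d}]=\infty$, then almost surely no open surface is Lipschitz.
\end{proposition}

\begin{proof}
Fix an integer $k\ge1$. If $f$ is a $k$-Lipschitz open surface with $|f(0)|\le k$, then each column $x\ne0$ contains the open site $(x,\lfloor f(x)\rfloor)$, whose height is at most $2k|x|$ in absolute value. The column has at most $5k|x|$ sites in this range. If $r_x\le1/(10k|x|)$, they are all closed with probability at least $1/2$. By assumption $\sum_{x\neq 0}\PP(1/r_0\ge10k|x|)=\infty$, and the columns are independent. By the Borel--Cantelli lemma, some column almost surely has no open site in this range.
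\end{proof}

From now on we fix $K>d$ and $\kappa>0$. Choose an integer $A\ge2$ with $d(A+4)/A\le K$. For an integer $n$, set
\[
\lambda=n^A,\quad W=n^{A+1},\quad M=n^{A+2},\quad L=n^{A+3},\quad
\Gamma=(2L)^{d+1},\quad\theta=(nL)^{-d}.
\]
We fix $n\ge\max(1000,10/\kappa)$ so large that $2\Gamma^4\le e^n$. At scale $k\ge0$ we use a horizontal unit, a vertical unit and a linking distance:
\[
D_k=nL^k,\qquad H_k=M^k,\qquad\Lambda_k=MD_k=L^{k+1}.
\]

Until Subsection~\ref{subsec:percoThm}, we assume that $r$ is $(K,\epsilon)$-sparse, and that $r_x=1$ outside a deterministic finite box. We also assume that $\epsilon$ is smaller than a constant depending only on $d,K,\kappa$; in particular $\epsilon\le\Gamma^{-4}$. The constants $c_i$ depend only on $d,K,\kappa$, and not on the box.

\subsection{Clusters of Bad Columns}

\begin{definition}[Clusters, Mass and Size]
We define finite sets $B_0\supset B_1\supset\cdots$, where $B_0$ is the set of bad columns. A \emph{$k$-cluster} is a connected component of $B_k$, two points being linked when their distance is at most $\Lambda_k$. Each $k$-cluster $C$ has an integer \emph{mass} $m(C)\ge1$ and a real \emph{size} $\tau(C)\ge1$. For a $0$-cluster,
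\[
m(C)=\sum_{x\in C}m_x\quad\text{with}\quad m_x=1+\lceil\log_\lambda(1/r_x)\rceil,
\qquad\tau(C)=|C|.
\]
The set $B_{k+1}$ is the union of the $k$-clusters of mass at least $2$. A $(k+1)$-cluster $C$ is then a union of such $k$-clusters $C_i$, called its \emph{children}, and we set
\[
m(C)=\sum_i\big(m(C_i)-1\big),\qquad\tau(C)=\sum_i\Big(1+\frac{\tau(C_i)}4\Big).
\]
\end{definition}

A cluster is always considered together with its scale. The total mass decreases strictly from one scale to the next until it vanishes, so $B_k$ is empty for large $k$.

We span each cluster by a tree whose edges carry \emph{types}. A $0$-cluster is spanned by edges of type $0$ and length at most $\Lambda_0$. For a $(k+1)$-cluster, we join the trees of the children by edges of type $k+1$ and length at most $\Lambda_{k+1}$.

\begin{lemma}[Geometry of Clusters]\label{lem:geometry}
Let $C$ be a $k$-cluster. Then $\tau(C)\le2m(C)$, and $C$ is covered by at most $3\tau(C)$ balls of radius $\Lambda_k$. If $m(C)=1$, then $C$ has diameter at most $2\Lambda_k$.
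\end{lemma}

\begin{proof}
The first bound is clear for $k=0$. It passes to the next scale because $1+m/2\le2(m-1)$ for $m\ge2$.

The tree of $C$ has total length at most $\tau(C)\Lambda_k$. This is clear for $k=0$, and at the next scale the length is at most $\sum_i(\tau(C_i)\Lambda_k+\Lambda_{k+1})\le\tau(C)\Lambda_{k+1}$, since $L\ge4$. The diameter bound follows.

For the covering, walk around the tree, using each edge twice. Start a new ball at a vertex whenever the distance walked since the last centre exceeds $\Lambda_k$. This uses at most $1+2\tau(C)$ balls.
\end{proof}

\begin{lemma}[Rarity of Clusters]\label{lem:rare}
Let $b_k$ be the supremum over $x\in\Z^d$ of the probability that $B_k$ has a point within distance $D_{k+1}$ of $x$. Then $\sum_{k\ge0}b_k\le c_1\epsilon$.
\end{lemma}

\begin{proof}
Suppose that $x$ belongs to a $k$-cluster $C$. For $j\le k$, let $N_j$ be the number of $j$-clusters contained in $C$, so that $N_k=1$. For $1\le j\le k$, the tree of $C$ has $N_{j-1}-N_j$ edges of type $j$. The sum of the types of all its edges is therefore $\sum_{j<k}N_j-k$. On the other hand, $m(C)=\sum_{y\in C}m_y-\sum_{j<k}N_j$ is positive. Hence
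\[
k+\sum_{e}\mathrm{type}(e)\le\sum_{y\in C}m_y.
\]
It follows that
\[
\one_{\{x\in B_k\}}\le\theta^k\sum_{\mathbf t}\ \prod_{e\in\mathbf t}\theta^{\mathrm{type}(e)}\prod_{y\in\mathbf t}\theta^{-m_y}\one_{\{y\text{ bad}\}},
\]
where $\mathbf t$ ranges over all finite typed trees with distinct vertices in $\Z^d$, rooted at $x$, whose edges of type $j$ have length at most $\Lambda_j$.

Since $m_y\le2+\log_\lambda(1/r_y)$ and $\log_\lambda(1/\theta)=d(A+4)/A\le K$, we have $\theta^{-m_y}\le\theta^{-2}r_y^{-K}$. For a tree with $s$ vertices, the last product thus has expectation at most $(\theta^{-2}\epsilon)^s$. There are at most $4^s$ rooted plane trees with $s$ vertices. Summing over the type and the displacement of one edge gives a factor at most
\[
Z=\sum_{j\ge0}(3\Lambda_j)^d\theta^j=(3L)^d\sum_{j\ge0}n^{-dj}<\infty.
\]
So, when $\epsilon\le\theta^2/(8Z)$,
\[
\PP(x\in B_k)\le\theta^k\sum_{s\ge1}(4Z\theta^{-2}\epsilon)^s\le8Z\theta^{-2}\epsilon\,\theta^k.
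\]
A union bound multiplies this by at most $(3D_{k+1})^d$. We conclude because $(3D_{k+1})^d\theta^k=(3nL)^dn^{-dk}$ is summable.
\end{proof}

\subsection{Obstacles and Passages}

We now fix the environment, and hence the clusters. On $\Z^d\times\Z$ we use the norms and balls
\[
\|(x,u)\|_k=\max\big(|x|/D_k,\ |u|/H_k\big),\qquad Q_k(p,s)=\{p':\|p'-p\|_k\le s\}.
\]
Note that $\|\cdot\|_{k+1}\le\|\cdot\|_k/M$. In each $k$-cluster $C$ of mass $1$ we choose a point $z_C$, say the first in lexicographic order.

The next definition introduces the set $\Phi_k$ of points that the surface must avoid at scale $k$, and the event $G_k(C,u)$ that it can cross the cluster $C$ at height $u$.

\begin{definition}[Obstacles and Passages]
Let $\Phi_0$ be the set of closed sites in good columns. Once $\Phi_k$ is defined, we consider the following events, for each $k$-cluster $C$ and each $u\in H_k\Z$.
\begin{itemize}
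\item $E_k(C,u)$ is the event that $\Phi_k$ meets none of the balls $Q_k((x,u),7)$, $x\in C$.
\item $G_0(C,u)$ is the event that $E_0(C,u)$ holds and all the sites of $C\times\{u\}$ are open. For $k\ge1$, $G_k(C,u)$ is the event that $E_k(C,u)$ holds and $F_{k-1}(C_i,u)$ holds for every child $C_i$ of $C$.
\item $F_k(C,u)=\bigcup_{0\le i<W}G_k(C,u+20iH_k)$.
\end{itemize}
A point $p\in\Phi_k$ is \emph{crowded} if some $p'\in\Phi_k$ satisfies $6<\|p-p'\|_k\le12$. The set $\Phi_{k+1}$ consists of
\begin{itemize}
\item the crowded points of $\Phi_k$, and
\item the points $(z_C,u)$, where $C$ is a $k$-cluster of mass $1$, $u\in H_k\Z$, and $F_k(C,u)$ fails.
\end{itemize}
\end{definition}

An event is \emph{increasing} if it is preserved when sites are opened. We will use Harris's inequality~\cite{Har60}: under a product measure, the probability of an intersection of increasing events is at least the product of their probabilities.

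\begin{lemma}[Locality]\label{lem:local}
The event $\{p\notin\Phi_k\}$ is increasing and depends only on the sites of $Q_k(p,1)$. The event $G_k(C,u)$ is increasing and depends only on the sites within $\|\cdot\|_k$-distance $8$ of $C\times\{u\}$. In particular, the $W$ events whose union is $F_k(C,u)$ are independent.
\end{lemma}

\begin{proof}
Monotonicity follows from the definitions by induction. The claims on dependence are clear for $k=0$. Assume that they hold at scale $k$.

The event $F_k(C,u)$ depends only on the sites within $\|\cdot\|_k$-distance $8+20W$ of $C\times\{u\}$, and $8+20W\le M$. If $m(C)=1$, these sites lie in $Q_{k+1}((z_C,u),1)$, because $C$ has diameter at most $2MD_k$ and $3M\le L$. Whether $p$ is a crowded point of $\Phi_k$ depends only on $Q_k(p,13)\subset Q_{k+1}(p,1)$. This proves the claim for $\Phi_{k+1}$.

Consequently, $E_{k+1}(C,u)$ depends only on the sites within $\|\cdot\|_{k+1}$-distance $8$ of $C\times\{u\}$. The events $F_k(C_i,u)$ depend only on those within distance $1$. This proves the claim for $G_{k+1}$.
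\end{proof}

\begin{lemma}[Estimates in a Fixed Environment]\label{lem:quenched}
Let $q=\Gamma^{-3}$. For every environment and every $k\ge0$:
\begin{enumerate}
\item $\PP^r\big(\Phi_k\cap Q_k(p,1)\ne\emptyset\big)\le q$ for every site $p$;
\item $\PP^r\big(G_k(C,u)\big)\ge\pi(C):=\lambda^{-m(C)}e^{\tau(C)}$ for every $k$-cluster $C$ and every $u\in H_k\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the two items in turn, by induction on $k$. The first holds for $k=0$, since $Q_0(p,1)$ has at most $\Gamma$ sites and $\Gamma\epsilon\le q$.

Assume the first item at scale $k$, and the second at scale $k-1$ if $k\ge1$. By Lemma~\ref{lem:geometry}, the region that $\Phi_k$ must avoid in $E_k(C,u)$ is covered by at most $3\tau(C)\cdot8(M+8)^d\le\Gamma\tau(C)$ balls $Q_k(\cdot,1)$. Harris's inequality gives
\[
\PP^r(E_k(C,u))\ge(1-q)^{\Gamma\tau(C)}\ge e^{-\tau(C)}.
\]
If $k=0$, we use $r_x\ge\lambda^{1-m_x}$ and $\lambda\ge e^2$ to obtain
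\[
\PP^r(G_0(C,u))\ge e^{-|C|}\lambda^{|C|-m(C)}\ge\pi(C).
\]
Let now $k\ge1$. Each child $C_i$ has mass at least $2$, so $\pi(C_i)\le(e^2/\lambda)^{m(C_i)}\le e^4/\lambda^2\le1/W$. By the independence in Lemma~\ref{lem:local},
\[
\PP^r(F_{k-1}(C_i,u))\ge1-(1-\pi(C_i))^W\ge\frac W2\,\pi(C_i)\ge e^2\lambda\,\pi(C_i).
\]
Since $\sum_i(2+\tau(C_i))\ge2\tau(C)$, Harris's inequality yields
\[
\PP^r(G_k(C,u))\ge e^{-\tau(C)}\prod_i\lambda^{1-m(C_i)}e^{2+\tau(C_i)}\ge\pi(C).
\]
This is the second item at scale $k$.

We turn to the first item at scale $k+1$. The set of sites within $\|\cdot\|_k$-distance $12$ of $Q_{k+1}(p,1)$ is covered by at most $\Gamma$ balls $Q_k(\cdot,1)$. If $Q_{k+1}(p,1)$ contains a crowded point of $\Phi_k$, then $\Phi_k$ meets two of these balls whose centres are more than $4$ apart. By Lemma~\ref{lem:local}, the events of meeting two such balls are independent. So this case has probability at most $\Gamma^2q^2\le q/2$.

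The points $z_C$ are more than $\Lambda_k=D_{k+1}/n$ apart. Hence $Q_{k+1}(p,1)$ contains at most $(2n+1)^d(2M+1)\le\Gamma$ points $(z_C,u)$ with $u\in H_k\Z$. When $m(C)=1$ we have $\pi(C)\ge1/\lambda$, so $F_k(C,u)$ fails with probability at most $e^{-W/\lambda}=e^{-n}$. This second case has probability at most $\Gamma e^{-n}\le q/2$, which completes the induction.
\end{proof}

Averaging over the environment improves the first item to a summable bound.

\begin{lemma}[Clearance of the Origin]\label{lem:clear}
Say that the origin is \emph{$k$-clear} if $B_k$ has no point within distance $\Lambda_k$ of $0$, and $\Phi_k$ does not meet $Q_k((0,0),7)$. With $\PP$-probability at least $1-c_2\epsilon$, the origin is $k$-clear for every $k\ge0$.
\end{lemma}

\begin{proof}
Let $\bar q_k=\sup_p\PP(\Phi_k\cap Q_k(p,1)\ne\emptyset)$, so that $\bar q_0\le\Gamma\epsilon$. Consider again the two cases at the end of the previous proof. In the first, the two events are independent given $r$. We bound the conditional probability of one of them by $q$, and average the other over $r$. The second case requires a point of $B_k$ within distance $D_{k+1}$ of the column of $p$. Therefore
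\[
\bar q_{k+1}\le\Gamma^2q\,\bar q_k+b_k\le\tfrac12\bar q_k+b_k.
\]
By Lemma~\ref{lem:rare}, $\sum_k\bar q_k\le2(\Gamma+c_1)\epsilon$. The origin fails to be $k$-clear with probability at most $b_k+\Gamma\bar q_k$, and we sum over $k$.
\end{proof}

\subsection{From One Scale to the One Below}

\begin{definition}[Admissible Function]
Let $\sigma_k=10H_k/D_k=10n^{-k-1}$. A function $g:\Z^d\to\R$ with $g(0)=0$ is \emph{$k$-admissible} if:
\begin{enumerate}
\item[(a)] it is $\sigma_k$-Lipschitz;
\item[(b)] $|g(y)-v|\ge H_k$ for every $(y,v)\in\Phi_k$;
\item[(c)] on each $k$-cluster $C$ it is constant, with a value $u\in H_k\Z$ for which $G_k(C,u)$ holds.
\end{enumerate}
\end{definition}

\begin{lemma}[Refinement]\label{lem:refine}
If the origin is $k$-clear and a $(k+1)$-admissible function exists, then a $k$-admissible function exists.
\end{lemma}

\begin{proof}
Let $g$ be $(k+1)$-admissible. We first move it onto a passage through each cluster, and then lift it over the obstacles that it touches.

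\emph{Crossing the clusters.} For each $k$-cluster $C$ we find $u\in H_k\Z$ such that $F_k(C,u)$ holds. If $m(C)\ge2$, then $C$ is a child of a $(k+1)$-cluster, and by~(c) we may take the value of $g$ on $C$. If $m(C)=1$, we take a multiple $u$ of $H_k$ nearest to $g(z_C)$. Then $(z_C,u)\notin\Phi_{k+1}$ by~(b), so $F_k(C,u)$ holds.

In both cases, choose $u_C=u+20iH_k$ with $0\le i<W$ such that $G_k(C,u_C)$ holds. Set $\psi(x)=u_C-g(x)$ for $x\in C$, and $\psi(0)=0$. A cluster of mass $1$ has diameter at most $2\Lambda_k$, and $2\Lambda_k\sigma_{k+1}=20WH_k$. Thus, in all cases,
\[
|\psi|\le20(W-1)H_k+\tfrac12H_k+20WH_k\le40WH_k.
\]
Within a cluster, $\psi$ is $\sigma_{k+1}$-Lipschitz. Distinct clusters are more than $\Lambda_k$ apart from each other and from $0$. Hence $\psi$ is Lipschitz on $B_k\cup\{0\}$, with constant
\[
\mu=\frac{80WH_k}{\Lambda_k}=\frac{80}n\cdot\frac{H_k}{D_k}\ \ge\ \sigma_{k+1}.
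\]
We extend it to $\Z^d$ by the formula $\min_y(\psi(y)+\mu|x-y|)$, truncated to $[-40WH_k,40WH_k]$. The function $g_1=g+\psi$ vanishes at $0$ and equals $u_C$ on each $k$-cluster $C$. Its Lipschitz constant is at most $90H_k/(nD_k)\le H_k/(7D_k)$. In particular, it varies by at most $H_k$ over a distance $7D_k$.

\emph{Avoiding the obstacles.} Let
\[
\mathcal T=\{(y,v)\in\Phi_k:|g_1(y)-v|<H_k\}.
\]
A point $(y,v)\in\mathcal T$ satisfies $|g(y)-v|<(40W+1)H_k\le H_{k+1}$. By~(b) it is not in $\Phi_{k+1}$, so it is not crowded. Moreover,
\begin{equation}\label{eq:near}
|g_1(x)-v|<2H_k\qquad\text{whenever }(y,v)\in\mathcal T\text{ and }|x-y|<7D_k.
\end{equation}
Let $\omega(s)=\min(1,\max(0,7-s))$, and define
\[
g_2(x)=g_1(x)+9H_k\max_{(y,v)\in\mathcal T}\omega\big(|x-y|/D_k\big),
\]
where an empty maximum is $0$. The Lipschitz constant of $g_2$ is at most $(9+\frac17)H_k/D_k$, which gives~(a).

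Let $x$ belong to a $k$-cluster $C$. If $g_2(x)\ne g_1(x)$, then~\eqref{eq:near} provides a point of $\Phi_k$ in $Q_k((x,u_C),7)$, which contradicts $E_k(C,u_C)$. This gives~(c). In the same way $g_2(0)=0$, because the origin is $k$-clear.

For~(b), let $p'=(y',v')\in\Phi_k$. If no point $(y,v)\in\mathcal T$ has $|y-y'|<7D_k$, then $g_2(y')=g_1(y')$ and $p'\notin\mathcal T$, so we are done. Otherwise, take such a point $p=(y,v)$. As $p$ is not crowded, only two cases are possible.
\begin{itemize}
\item If $\|p-p'\|_k\le6$, then by~\eqref{eq:near} we have $g_2(y')=g_1(y')+9H_k>v+7H_k\ge v'+H_k$.
\item If $\|p-p'\|_k>12$, then $|v-v'|>12H_k$, whereas $|g_2(y')-v|<11H_k$ by~\eqref{eq:near}.
\end{itemize}
In both cases $|g_2(y')-v'|\ge H_k$. So $g_2$ is $k$-admissible.
\end{proof}

\subsection{Columnar Percolation Theorem}\label{subsec:percoThm}

\begin{theorem}[Lipschitz Percolation with Columnar Disorder]\label{thm:perco}
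For every $d\ge1$, $K>d$ and $\kappa>0$, there is a constant $c$ with the following property. In any $(K,\epsilon)$-sparse environment, with probability at least $1-c\epsilon$, there exists a $\kappa$-Lipschitz open surface $f$ with $f(0)=0$.
\end{theorem}

\begin{proof}
By increasing $c$, we may assume that $\epsilon$ is as small as required above. Let $N\ge1$, and open all the sites whose column is outside $[-N,N]^d$. This amounts to setting $r_x=1$ there, which preserves sparsity.

Suppose that the origin is $k$-clear for every $k$. Take $k$ so large that $B_k=\emptyset$ and $D_k\ge N$. All the points of $\Phi_k$ have their column in $[-N,N]^d$, so by clearance their heights exceed $7H_k$ in absolute value. Hence the zero function is $k$-admissible. Repeated use of Lemma~\ref{lem:refine} gives a $0$-admissible function $f$, whose Lipschitz constant is at most $10/n\le\kappa$. By~(b), it stays at distance at least $1$ from the closed sites of good columns. By~(c), in each bad column $x$ the value $f(x)$ is an integer and $(x,f(x))$ is open. So $f$ is an open surface for the truncated configuration.

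Let $\mathcal E_N$ be the event that the truncated configuration has a $\kappa$-Lipschitz open surface vanishing at $0$. It depends on finitely many sites, it decreases with $N$, and $\PP(\mathcal E_N)\ge1-c_2\epsilon$ by Lemma~\ref{lem:clear}. On $\bigcap_N\mathcal E_N$, a subsequence of these surfaces converges pointwise, and the limit is the required surface.
\end{proof}

\section{Stability in a Random Environment}\label{sec:stability}

\subsection{From Automata to Surfaces}

We fix a schedule and a separated pair $(U,V)$ for it. We keep only one feature of the dynamics, so that the result applies both to broken cells and to random fields.

\begin{definition}[Sound Updates and Histories]
Let $s=(s_x)_{x\in\Z^d}$ be an environment, independent of the update times. Given $s$ and these times, each update of $x$ is independently \emph{sound} with probability $s_x$.

A \emph{history} is any family of configurations $(\xi_t)_{t\ge0}$ such that:
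\begin{itemize}
\item $\xi_0\equiv0$, and a cell changes its state only when it is updated;
\item if $x$ has a sound update at time $t$, and $\xi_{t-}$ vanishes on $x+U$ or on $x+V$, then $\xi_t(x)=0$.
\end{itemize}
Nothing is required of the other updates.
\end{definition}

In the asynchronous case we change the unit of time, so that updates have a rate $T\ge1$ to be chosen later. In both cases we extend the updates and their soundness to non-positive times, where they have no effect on histories. A \emph{delay} is the number $w=1$ in the synchronous case, and any $w\in[0,2]$ in the asynchronous case.

\begin{lemma}[Choice of a Slope]\label{lem:slope}
After possibly exchanging $U$ and $V$, there are a linear form $\ell$, a number $\kappa_0>0$ and an integer $R\geq 1$, independent of $T$, with the following property. For every $\kappa_0$-Lipschitz function $g$, every cell $x$ and every delay $w$, the quantity
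\[
\ell(a)-w-g(x+a)+g(x)
\]
lies in $[-R,0]$ for all $a\in U$, and in $[0,R]$ for all $a\in V$.
\end{lemma}

\begin{proof}
In the synchronous case, $U$ and $V$ are strictly separated by a hyperplane, which we may choose to miss the origin. Write it as $\{\ell=1\}$, with $\ell<1$ on $U$ after a possible exchange. Choose $\kappa_0$ such that $\kappa_0|a|\le|\ell(a)-1|$ on $U\cup V$.

In the asynchronous case, scale the given linear form so that $\ell\le-3$ on $U$ and $\ell\ge3$ on $V$. Choose $\kappa_0$ such that $\kappa_0|a|\le1$ on $U\cup V$.

In both cases the signs are as claimed, and any large enough $R$ will do.
\end{proof}

Let $J=2R+5$, and fix a time $t_0\ge0$. To the site $(x,j)$ we attach the time window
\[
I(x,j)=\Big\{t:\ j-\tfrac12\le\frac{t-t_0+\ell(x)}J<j+\tfrac12\Big\}.
\]
We declare $(x,j)$ open if all the updates of $x$ in this window are sound. In the asynchronous case, we also require an update of $x$ in each of the $J$ consecutive unit intervals that make up the window. Given $s$, the sites are independent, and $(x,j)$ is open with probability
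\begin{equation}\label{eq:r}
r_x=s_x^J\quad\text{(synchronous)},\qquad
r_x=\big(e^{-T(1-s_x)}-e^{-T}\big)^J\quad\text{(asynchronous)}.
\end{equation}

\begin{lemma}[A Surface Carries the State]\label{lem:carry}
Almost surely, if there is a $(\kappa_0/J)$-Lipschitz open surface $f$ with $f(0)=0$, then every history satisfies $\xi_{t_0}(0)=0$.
\end{lemma}

\begin{proof}
Let $\chi(x,t)=t-t_0+\ell(x)-Jf(x)$, and call $\{|\chi|\le R\}$ the \emph{slab}. It contains $(0,t_0)$.

Let $(x,t)$ be in the slab. Since $R+2<J/2$, every time in $[t-2,t]$ belongs to a window $I(x,j)$ with $|j-f(x)|<1$, and the corresponding site is open. So the last update of $x$ up to time $t$ occurs at some time $t'\in[t-2,t]$, and it is sound.

Suppose in addition that $\xi_t(x)=1$. Then $t'>0$, and $\xi_{t'-}$ takes the value $1$ somewhere on $x+U$ and somewhere on $x+V$. Choose $a$ with $\xi_{t'-}(x+a)=1$, taking it in $U$ if $\chi(x,t)\ge0$ and in $V$ otherwise. Let $w=1$ in the synchronous case, and $w=t-t'$ in the asynchronous case. Then $\xi_{t-w}(x+a)=1$. In the asynchronous case, this uses that $a\ne0$ and that two cells are never updated simultaneously. By Lemma~\ref{lem:slope} with $g=Jf$, the point $(x+a,t-w)$ is again in the slab.

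Thus $\xi_{t_0}(0)=1$ would produce an infinite chain of updates, at strictly decreasing times in $(0,t_0]$, starting at the cell $0$ and moving by steps in $U\cup V$. This is impossible in the synchronous case. In the asynchronous case, the expected number of such chains of length $k$ is at most $(|U\cup V|\,Tt_0)^k/k!$, which tends to $0$.
\end{proof}

\subsection{Stability Theorem}

\begin{theorem}[Stability in a Random Environment]\label{thm:stability}
Fix a schedule and a separated pair in $\Z^d$. There are constants $K_1,c,\rho>0$, with $\rho=1$ for the synchronous schedule, such that the following holds. If $s$ is $(K_1,\epsilon)$-sparse, then for every cell $x_0$ and time $t_0$ there is an event of probability at least $1-c\epsilon^\rho$ on which every history satisfies $\xi_{t_0}(x_0)=0$.
\end{theorem}

\begin{proof}
Sparsity is invariant under translations, so we may take $x_0=0$. We may also assume that $\epsilon$ is small. Let $K_1=J(d+1)$. By Lemma~\ref{lem:carry} and Theorem~\ref{thm:perco}, it is enough to show that the environment $r$ of~\eqref{eq:r} is $(d+1,2J\epsilon^\rho)$-sparse.

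In the synchronous case, $s_x\ge1-\epsilon$ implies $r_x\ge1-J\epsilon$, and $r_x^{-(d+1)}=s_x^{-K_1}$. The claim follows with $\rho=1$.

In the asynchronous case, let $\rho=1/(K_1+1)$ and define $T$ by $e^{-T}=\epsilon^\rho$. We have $T\ge1$ for small $\epsilon$, and $T\epsilon\le e^T\epsilon\le\epsilon^\rho$. If $s_x\ge1-\epsilon$, then
\[
r_x\ge1-J(T\epsilon+e^{-T})\ge1-2J\epsilon^\rho.
\]
For any value of $s_x$, we have $e^{-T(1-s_x)}-e^{-T}=e^{-T}(e^{Ts_x}-1)\ge s_xe^{-T}$, and so $r_x^{-(d+1)}\le e^{TK_1}s_x^{-K_1}$. Hence, for every finite set $S$,
\[
\EE\Big[\prod_{x\in S}r_x^{-(d+1)}\one_{\{r_x<1-2J\epsilon^\rho\}}\Big]\le\big(e^{TK_1}\epsilon\big)^{|S|}=\epsilon^{\rho|S|},
\]
which proves the claim.
\end{proof}

\section{The Diagonal Majority: a Planar Memory}\label{sec:memory}

\subsection{Stability under Combined Faults}

A broken cell may never write the correct value, so we cannot apply Theorem~\ref{thm:stability} directly. However, such a cell affects the others only through its neighbours, and a neighbour that is being reset ignores it.

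\begin{theorem}[Memory under Combined Faults]\label{thm:memory}
Let $\phi$ be the diagonal majority on $\Z^2$, with either schedule. More generally, let $\phi$ be any rule on $\Z^d$ for which both states are separated, for the chosen schedule.

There are constants $K,c,\rho>0$, with $\rho=1$ for the synchronous schedule, such that the following holds for all $0<\delta\le1/2$, all $\epsilon$ and all $\alpha\le\delta^K$. Start the $\delta$-noisy automaton of $\phi$ from the constant configuration $b\in\{0,1\}$, under the faults of Definition~\ref{def:model}. Then, for every adversary,
\[
\sup_{x,t}\ \PP(\xi_t(x)\ne b)\le c\,(\epsilon+\delta)^\rho.
\]
\end{theorem}

\begin{proof}
We treat $b=0$; the other case follows by exchanging the names of the states. We may assume that $\epsilon\le1/2$. Let $(U,V)$ be a separated pair for the state $0$, let $\mathcal N=U\cup V$ and $\nu=|\mathcal N|$, and take $K_1$ from Theorem~\ref{thm:stability}. Call a cell $x$ \emph{exposed} if it is not broken but $x+\mathcal N$ contains a broken cell. We define sound updates as follows.
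\begin{itemize}
\item Every update of a broken cell is sound, so $s_x=1$.
\item An update of an exposed cell is sound if it is a reset to $0$ without a transient fault, so $s_x=\delta(1-\epsilon)\ge\delta^2$.
\item An update of any other cell is sound if it is neither a reset to $1$ nor a transient fault, so $s_x\ge1-(\epsilon+\delta)$.
\end{itemize}
Given the broken cells, updates are independently sound.

Let $\xi'$ be equal to $0$ on broken cells and to $\xi$ elsewhere. Then $\xi'$ is a history, whatever the adversary does. Indeed, in the first two cases a sound update leaves the value $0$ in $\xi'$. In the third, $\xi'$ and $\xi$ agree on $x+\mathcal N$, and a sound update either writes $0$ or applies $\phi$.

It remains to check sparsity. A finite set $S$ contains at least $|S|/\nu^2$ cells $x$ whose sets $x+\mathcal N$ are pairwise disjoint. Each of these sets independently contains a broken cell, with probability at most $\nu\alpha$. Take $K\ge\nu^2(2K_1+2)$, so that $\nu\alpha\le\delta^{\nu^2(2K_1+1)}$. Only exposed cells can have $s_x<1-(\epsilon+\delta)$, and so
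\[
\EE\Big[\prod_{x\in S}s_x^{-K_1}\one_{\{s_x<1-(\epsilon+\delta)\}}\Big]
\le\delta^{-2K_1|S|}(\nu\alpha)^{|S|/\nu^2}\le\delta^{|S|}.
\]
Thus $s$ is $(K_1,\epsilon+\delta)$-sparse, and Theorem~\ref{thm:stability} bounds the probability that $\xi'_t(x)=1$. We conclude by adding the probability $\alpha\le\delta$ that $x$ is broken.
\end{proof}

In particular, fix $\delta>0$ with $c(2\delta)^\rho\le1/10$. This single automaton remembers its bit forever, with error probability at most $1/10$, for all fault rates $\epsilon\le\delta$ and $\alpha\le\delta^K$. By Proposition~\ref{prop:unstable}, removing the resets from the diagonal majority destroys this property at all positive fault rates.

\begin{remark}[Deterministic Rules with Many States]
Suppose that we keep the common clock, and ask for a deterministic rule with any number of states. We can then run a one-dimensional automaton on every row, letting each cell read its inputs in the row below. Each copy moves up by one row per step and never meets the same cell twice. The combined faults therefore act on it as independent transient faults of rate at most $\epsilon+\alpha$, and it keeps any guarantee that it had against an omniscient adversary controlling such faults. This route needs a one-dimensional memory, such as the hierarchical automata of~\cite{Gac86,Gac01}, and it uses synchrony in an essential way. None of our results depends on it.
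\end{remark}

\subsection{Stability under Random Fields}

We now use spins $\sigma\in\{-1,1\}^{\Z^2}$, and write $\sigma_\dN=\sigma(x+\dN)$, and so on, for the neighbours of $x$.

\begin{definition}[Diagonal Heat-Bath Dynamics]
Let $0\le\gamma\le1$ and $\beta>0$, and let $h=(h_x)_{x\in\Z^2}$ be i.i.d.\ real random variables. When the cell $x$ is updated, it takes the value $+1$ with probability
\[
\frac1{1+e^{-2(\beta I_x(\sigma)+h_x)}},\qquad
I_x(\sigma)=\sigma_\dN+\sigma_\dE+\sigma_\dS+\sigma_\dW+\frac\gamma4(\sigma_\dN-\sigma_\dS)(\sigma_\dW-\sigma_\dE),
\]
and the value $-1$ otherwise.
\end{definition}

For $\gamma=0$ and the asynchronous schedule, this is the heat-bath dynamics of the random-field Ising model. If $h_0$ is a non-degenerate centred Gaussian, that model almost surely has a unique Gibbs measure, for every $\beta$~\cite{AW90}. The extra term vanishes unless the four neighbours are tied.

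\begin{theorem}[Two Phases in a Random Field]\label{thm:field}
Let $0<\gamma\le1$, and assume that $\EE[e^{a|h_0|}]<\infty$ for every $a>0$, as for a Gaussian field of any variance. For every $\eta\in(0,1/2)$ there is $\beta_0$ such that the following holds for all $\beta\ge\beta_0$ and both schedules.

For almost every $h$, the dynamics has two stationary measures $\mu_h^+$ and $\mu_h^-$ such that
\[
\lim_{N\to\infty}\frac1{(2N+1)^2}\sum_{|x|\le N}\mu_h^\pm\big(\sigma(x)=\pm1\big)\ge1-\eta.
\]
In particular, $\mu_h^+\ne\mu_h^-$.
\end{theorem}

\begin{proof}
Realise each update with an independent uniform variable $Y\in[0,1]$, writing $+1$ when $Y$ is below the probability in the definition. If $\sigma_\dN=\sigma_\dW=1$ or $\sigma_\dS=\sigma_\dE=1$, then $I_x(\sigma)\in\{\gamma,2,4\}$. Call the update sound if
\[
Y<s_x:=\big(1+e^{-2(\beta\gamma+h_x)}\big)^{-1}.
\]
With $+1$ in the role of the state $0$, the process started from all $+1$ is then a history for the separated pair $(\{\dN,\dW\},\{\dS,\dE\})$.

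Take $K_1,c,\rho$ from Theorem~\ref{thm:stability}, and $\epsilon>0$ with $c\epsilon^\rho\le\eta$. The $s_x$ are i.i.d., $s_0\to1$ as $\beta\to\infty$, and $s_0^{-K_1}\le(1+e^{2|h_0|})^{K_1}$, which is integrable. By dominated convergence, $s$ is $(K_1,\epsilon)$-sparse for all large $\beta$. Hence $\PP(\sigma_t(0)=-1)\le\eta$ for all $t$.

Changing one neighbour from $-1$ to $+1$ increases $I_x$ by at least $2-\gamma$, so the dynamics is attractive. For each $h$, the law of the process started from all $+1$ therefore decreases to a stationary measure $\mu_h^+$~\cite[Section III.2]{Lig85}. It satisfies $\EE[\mu_h^+(\sigma(0)=-1)]\le\eta$. The field $x\mapsto\mu_h^+(\sigma(x)=1)$ is a translation-equivariant function of the i.i.d.\ field $h$, so the ergodic theorem gives the stated limit.

For $\mu_h^-$, we argue in the same way with $-h$ in place of $h$. Here we use that $I_x(\sigma)\le-\gamma$ whenever $\sigma_\dN=\sigma_\dE=-1$ or $\sigma_\dS=\sigma_\dW=-1$.
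\end{proof}

\end{document}
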